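# Sharp Limits on Aharonov–Bohm Oscillations of the Thermopower in Rings with $N$ Resonant Levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the largest possible thermopower of a coherent two-terminal interferometer with $N$ non-interacting levels whose resonance widths are at least $\Gamma$. The result is exact at every temperature, for any geometry, flux and number of channels. It is the largest zero of an explicit orthogonal polynomial, and it is reached only when all $N$ resonances merge. The largest efficiency is found as well. For $k_BT\ll\Gamma$ a single-loop ring reaches the bound with both signs, and its thermopower is a pure cosine of the flux. In this regime the optimal amplitude and figure of merit grow as $\pi N\,k_B/e$ and $0.178N^2$, whereas transmission supernodes give at most $(2N+2)k_B/e$ and $O(N)$. For $k_BT\gg\Gamma$ the optimal amplitude approaches $(2N-1)(k_B/e)\ln(k_BT/\Gamma)$.

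---

Quantum dots placed in Aharonov–Bohm (AB) rings have served as probes of coherent transport since the phase measurements of Ref. [1]. Blanter, Bruder, Fazio and Schoeller [2] showed that the thermopower of a ring with one dot level typically changes sign with the flux, and that it depends strongly on a geometric phase. Their asymptotic formulas are of first order in $T/\Gamma$ and exclude special values of that phase. Later work included Kondo correlations [3] and found large thermopowers in particular ring models [4,5].

For broad resonances, the largest known values come from destructive interference. A simple transmission zero gives $|S|=\pi k_B/\sqrt3e$ [6,7]. A "supernode" $t\propto(E-E_0)^{2N}$ gives a thermopower and a figure of merit that grow with $N$ [8], and two-level interference also improves the power [9]. General optimizations have either allowed arbitrary line shapes [10,11], for which $S$ is unbounded, or added Lorentzians incoherently, which gives $1.88\,k_B/e$ at $\Gamma=k_BT$ [12].

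Here we optimize over all coherent devices with a given number of levels and a given minimal width. This fixes the largest AB amplitude in the setting of Ref. [2] and in all its multi-level extensions, at any temperature. It also shows that supernodes are far from optimal.

We consider non-interacting electrons in linear response. We set $k_B=1$, take $e>0$, and measure energies from the Fermi level. Apart from the $N$ levels, all elements of the device are energy independent, so that

$$\hat S(E)=C\left[1-2iW^\dagger(E-H+iWW^\dagger)^{-1}W\right].\tag{1}$$

The matrix $C$ is unitary, $H$ is a Hermitian $N\times N$ matrix, and $W$ couples the levels to any number of channels. All three may depend in any periodic way on $\phi=2\pi\Phi/\Phi_0$. The resonances of the whole device are the eigenvalues $\epsilon_j-i\Gamma_j$ of $H-iWW^\dagger$. We assume only that $\Gamma_j\ge\Gamma$ at every flux.

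Put $x=E/T$ and $\gamma=\Gamma/T$. By Cramer's rule the total transmission is

$$t=\frac{\sum_iP_i(x)^2}{|Q(x)|^2},\qquad Q=\prod_{j=1}^N(x-a_j+i\gamma_j),\qquad\gamma_j\ge\gamma.\tag{2}$$

The real polynomials $P_i$, of degree at most $N$, are the real and imaginary parts of the numerators of the transmission amplitudes.

Let $w(x)=1/[4\cosh^2(x/2)]$, and let $\langle\dots\rangle$ be the average with weight $tw$. The thermopower $S$, the electronic figure of merit $Z$ (usually written $ZT$), and the maximal efficiency $\eta$ in Carnot units are [13]

$$s\equiv-eS=\langle x\rangle,\qquad Z=\frac{\langle x\rangle^2}{\langle x^2\rangle-\langle x\rangle^2},\qquad\eta=\frac{\sqrt{1+Z}-1}{\sqrt{1+Z}+1}.\tag{3}$$

The AB amplitude is $(\max_\phi s-\min_\phi s)/2$.

For real $a$, let $p_n$ be the orthonormal polynomials of the weight $w_a$, and let $K_a$ be their kernel:

$$w_a(x)=\frac{w(x)}{[(x-a)^2+\gamma^2]^N},\qquad K_a(y,y')=\sum_{n=0}^{N+1}p_n(y)p_n(y').\tag{4}$$

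Denote the largest zero of $p_{N+1}$ by $\lambda(a)$. We prove four results.

1\. At every temperature and flux,

$$|s|\le s_N(\gamma)\equiv\max_a\lambda(a),\qquad\eta\le\eta_N(\gamma)\equiv\sup_a\,\max\{y/y':K_a(y,y')=0,\ 0<y/y'<1\}.\tag{5}$$

Both bounds are sharp. Equality in the first requires all $N$ resonances to coincide and to have width exactly $\Gamma$. The largest AB amplitude of a device (1) equals $s_N(\gamma)$.

2\. For $T\ll\Gamma$ and fixed $N$,

$$s_N(\gamma)=x_N+Nv_N/\gamma+O(\gamma^{-2}).\tag{6}$$

Here $x_N$ is the largest eigenvalue of the tridiagonal matrix with zero diagonal and off-diagonal entries $\alpha_n=\pi n^2/\sqrt{4n^2-1}$, $n=1,\dots,N$. It obeys $\pi N-O(N^{1/3})\le x_N<\pi N$. The constant $v_N>0$ is given below. There is a single-loop ring with $N$ levels for which

$$s(\phi)=x_N\cos\phi+O(T/\Gamma).\tag{7}$$

3\. In the limit $T/\Gamma\to0$, the largest figure of merit $Z_N$ satisfies

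$$\lim_{N\to\infty}\frac{Z_N}{N^2}=\left(\frac{2\ell}{\pi}\right)^2=0.178\ldots,\qquad\ell=\max_{y>0}\frac{y}{\cosh y}=0.6627\ldots\tag{8}$$

4\. For $T\gg\Gamma$ and fixed $N$,

$$s_N(\gamma)=(2N-1)\ln(1/\gamma)+O(\ln\ln(1/\gamma)).\tag{9}$$

We start with merged resonances, for which $tw=P^2w_a$ with $\deg P\le N$. Gauss quadrature at the zeros $y_k$ of $p_{N+1}$ has positive weights $\omega_k$ and is exact up to degree $2N+1$ [14]. Hence

$$\langle x\rangle=\frac{\sum_ky_k\,\omega_kP(y_k)^2}{\sum_k\omega_kP(y_k)^2}\le\lambda(a),$$

with equality only for $P\propto p_{N+1}/(x-\lambda)$. This is Chebyshev's extremal property of the largest zero.

For the efficiency, note that $\min_\varepsilon\langle(x-\varepsilon)^2\rangle/\varepsilon^2=1/(1+Z)$. Writing $y,y'=\varepsilon(1\mp d)$, we obtain for any $t$ with $s\ne0$

$$\eta=\max\{y/y':\langle(x-y)(x-y')\rangle\le0,\ 0<y/y'<1\}.\tag{10}$$

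Suppose that $K_a(y,y')=0$. Then $P=K_a(x,y)/(x-y')$ is a polynomial of degree at most $N$. The reproducing property of $K_a$ makes the average in (10) vanish, so $\eta\ge y/y'$ for this $P$.

Conversely, take an optimal $P$, which exists by compactness, and its optimal pair $y,y'$. The form $\int(x-y)(x-y')\tilde P^2w_a\,dx$ vanishes at $\tilde P=P$. It is non-negative for all $\tilde P$ of degree at most $N$, since otherwise $y/y'$ could be increased. Therefore $(x-y)(x-y')P$ is orthogonal to all such polynomials. It is thus a combination of $p_{N+1}$ and $p_{N+2}$ that vanishes at $y$ and $y'$, and the Christoffel–Darboux formula [14] gives $K_a(y,y')=0$. This proves (5) for merged resonances. A related link between minimal variance and eigenvalue spacing appears in Ref. [15].

The key step is that separating or broadening the resonances never helps. For a real integrable function $h$, define

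$$U(a,b)=\int\frac{h(x)\,dx}{[(x-a)^2+b^2]^N}.\tag{11}$$

*If $U(a,\gamma)\le0$ for all $a$, then $\int h\,|Q|^{-2}dx\le0$ for every $Q$ in (2).*

To prove this, regard $a$ and $b$ as the axial and radial coordinates in a space of $2N+2$ dimensions. Then $U$ is the Coulomb potential of a line charge $h$ on the axis. It is harmonic outside the cylinder $b=\gamma$ and tends to zero at infinity in that region. The maximum principle gives $U\le0$ for all $b\ge\gamma$.

Feynman's parametrization, with $\nu_j\ge0$ and $\sum\nu_j=1$, gives

$$\int\frac{h\,dx}{|Q|^2}=(N-1)!\int d^{N-1}\nu\;U(\bar a,\bar b),\qquad\bar a=\sum_j\nu_ja_j,\qquad\bar b^2=\sum_j\nu_j\left[\gamma_j^2+(a_j-\bar a)^2\right].\tag{12}$$

Since $\bar b\ge\gamma$, the statement follows.

Apply it to $h=(x-s_N)P_i^2w$ and sum over $i$. This gives $s\le s_N$, and the reflection $x\to-x$ gives $s\ge-s_N$. Next take $h=-(x-y)(x-y')P_i^2w$ with $\eta_N<y/y'<1$. We find $\langle(x-y)(x-y')\rangle\ge0$ for every such pair. If $\eta$ exceeded $\eta_N$, Eq. (10) would supply such a pair with a strictly negative average. Thus (5) holds for all devices.

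To see that the maximum over $a$ exists, put $z=a+i\gamma$ and $F=|z/(x-z)|^{2N}$, so that $w_a\propto Fw$. The inequality $|z|\le|x-z|(1+|x|/\gamma)$ implies

$$|F''|\le\mathrm{const}\,(1+|x|/\gamma)^{2N+2}/|z|^2.$$

For $\gamma$ bounded away from zero, each moment of $Fw$ therefore equals that of $(1+2Nax/|z|^2)w$ up to $O(|z|^{-2})$. The zero $\lambda$ is simple and depends smoothly on finitely many moments. First-order perturbation of the quotient $\int xP^2Fw/\int P^2Fw$ yields

$$\lambda(a)=x_N+\frac{2Nv_N\,a}{a^2+\gamma^2}+O\!\left(\frac1{a^2+\gamma^2}\right).\tag{13}$$

Here $x_N$ is the largest zero for the unperturbed weight $w$, and $v_N$ is the variance of $x$ in the corresponding optimal distribution $P^2w$. For example, $v_1=8\pi^2/15$.

Equation (13) shows that $\lambda\to x_N$ as $|a|\to\infty$, and that $\lambda>x_N$ for large positive $a$. The maximum is therefore attained. For large $\gamma$, maximizing (13) gives (6).

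The equality case now follows. For $h=(x-s_N)P_i^2w$ with $P_i\ne0$, the function $U(a,\gamma)$ is not identically zero, because $\lambda(a)<s_N$ at large $|a|$. The strong maximum principle gives $U<0$ for $b>\gamma$. By (12), $s=s_N$ is then possible only if all $a_j$ coincide and all $\gamma_j=\gamma$. The optimal numerator has real zeros, so the amplitude has a pole of order $N$. The optimal device thus sits at an exceptional point of $H-iWW^\dagger$.

To attain the bound, take the optimal $a$ and $P$, and split $P=P_e+P_o$ into even and odd parts. Put $P_\phi=P_e+e^{i\phi}P_o$ and $Q_\phi=(x-a\cos\phi+i\gamma)^N$. For small $\kappa>0$, the polynomial $|Q_\phi|^2-\kappa^2|P_\phi|^2$ is positive on the real axis, and hence equals $|R_\phi|^2$ for a polynomial $R_\phi$. As in Darlington's filter synthesis, we form

$$\hat S=\frac1{Q_\phi}\begin{pmatrix}R_\phi&\kappa P_\phi^*\\ \kappa P_\phi&-R_\phi^*\end{pmatrix},\tag{14}$$

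where the star conjugates the coefficients.

This matrix is unitary on the real axis and analytic above it, and its determinant $-Q_\phi^*/Q_\phi$ has degree $N$. By Potapov's theorem [16], any such rational matrix is a constant unitary matrix times $N$ single-level scattering matrices. It therefore has the form (1). Its widths equal $\Gamma$ at all fluxes, and $s(0)=-s(\pi)=s_N$. The same construction, with $a$ and $P$ chosen for efficiency, shows that $\eta_N$ is sharp. This completes result 1.

We turn to $T\ll\Gamma$, the regime of Ref. [2]. The weight $w$ belongs to the continuous Hahn (Bateman) polynomials, which a Fourier transform maps to the Legendre polynomials $\mathsf P_n$ [17]. Explicitly, write $c=\cosh\pi k$ and $u=\tanh\pi k$. The transform of $\sqrt w$ is proportional to $1/c$, and $x$ acts as $i\partial_k$. The functions $P\sqrt w$ with $\deg P\le N$ therefore go over into the span of $e_0,\dots,e_N$, where

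$$e_n=\sqrt{\pi(n+\tfrac12)}\,\frac{\mathsf P_n(u)}{c},\qquad De_n=n(n+1)e_n,\qquad D=-\pi^{-2}c\,\partial_k^2\,c.\tag{15}$$

The $e_n$ form an orthonormal basis of $L^2(dk)$. The identity

$$(1-u^2)\mathsf P_n'-u\mathsf P_n=\frac{n^2\mathsf P_{n-1}-(n+1)^2\mathsf P_{n+1}}{2n+1}$$

shows that $x$ is tridiagonal in this basis, with entries of modulus $\alpha_n$. This identifies $x_N$. In particular,

$$x_1=\pi/\sqrt3,\qquad x_2=\pi\sqrt{7/5},\qquad x_3\approx5.87,\qquad x_6\approx13.2.$$

The first value is that of Refs. [6,7].

Since $\pi n/2<\alpha_n<\pi(n+\frac12)/2$, the row sums give $x_N<\pi N$. A sine trial vector on the last $m$ sites gives $x_N\ge\pi(N-m+2)\cos[\pi/(m+1)]$. The choice $m\sim N^{1/3}$ yields the stated lower bound.

The device (14) has flux-dependent level positions. At low temperature one ordinary loop is enough. Take a ring with scattering matrix $(1-iM)/(1+iM)$, where

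$$M=\begin{pmatrix}0&e^{i\phi}\\e^{-i\phi}&0\end{pmatrix}+\frac1E\begin{pmatrix}2\Lambda&g\\g&g^2/2\Lambda\end{pmatrix},\qquad g=Tx_N\ll\Lambda.\tag{16}$$

The first term is a transparent reference arm. The second is one level at the Fermi energy, coupled strongly to the left lead and weakly to the right. The transmission amplitude is $-i(Ee^{i\phi}+g)/q$ and the left reflection amplitude is $r/q$, with

$$q=E+g\cos\phi+i(\Lambda+g^2/4\Lambda),\qquad r=-g\cos\phi-i(\Lambda-g^2/4\Lambda).$$

The polynomial of degree $N+1$ orthogonal for $w$ has zeros $\pm x_N$ and $N-1$ interior zeros $y_j$. Attach $N-1$ side-coupled dots to the left lead at quarter-wavelength intervals. Dot $j$ has its level at $E_j=Ty_j$ and the reflection amplitude $-i\Lambda/(E-E_j+i\Lambda)$. Summing the multiple reflections, each added dot multiplies the transmission numerator by $i(E-E_j)$ and replaces

$$q\to(E-E_j+i\Lambda)q-i\Lambda r,\qquad r\to-i\Lambda q-(E-E_j-i\Lambda)r.\tag{17}$$

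We must check that no resonance is narrow. The final $q$ is monic of degree $N$, and by passivity it has no zeros in the upper half-plane. At $T=0$ it is independent of $\phi$. In that case unitarity gives $|q|^2=|r|^2+E^{2N}$ for real $E$, and (17) gives $q(0)=i\Lambda(2i\Lambda)^{N-1}$. So $q$ has no real zeros. By continuity, for small $T/\Lambda$ all widths exceed some $\Gamma=c_N\Lambda$ with $c_N>0$, uniformly in $\phi$.

We may then replace $|q|^2$ by $|q(0)|^2$, which changes the moments by $O(T/\Gamma)$. This leaves

$$t\propto|xe^{i\phi}+x_N|^2\prod_{j=1}^{N-1}(x-y_j)^2.\tag{18}$$

Gauss quadrature is exact for $t$ and $xt$. Only the nodes $\pm x_N$ contribute, with weights proportional to $1\pm\cos\phi$. This proves (7) and completes result 2. To leading order, the flux reverses the largest possible thermopower while leaving the conductance unchanged.

Next we derive (8). As $\gamma\to\infty$, the moments of $Fw$ converge to those of $w$ uniformly in $a$. Thus $(1+Z_N)^{-1/2}$ is the minimum of $\sigma/\varepsilon$, where $\sigma=\|(x-\varepsilon)f\|$. The minimum is over $\varepsilon>0$ and normalized $f$ in the span of $e_0,\dots,e_N$. Writing $f=e^{-i\varepsilon k}\chi(k)$, we have $\sigma=\|\chi'\|$.

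We need one observation. Let $\varepsilon/\pi N\to\tau>0$, and let $\psi=e^{-i\varepsilon k}\xi(k)$, where $\xi$ is fixed, smooth, normalized and compactly supported. Direct differentiation gives, for each $m$,

$$N^{-2m}(\psi,D^m\psi)\to\int(\tau c)^{2m}|\xi|^2dk.\tag{19}$$

The limiting distribution has compact support, so the method of moments applies. *The distribution of $n/N$ in the state $\psi$ tends to that of $\tau\cosh\pi k$ under $|\xi|^2dk$.* For $\tau\le1$, define $k_0\ge0$ by $\tau\cosh\pi k_0=1$.

For the lower bound on $Z_N$, take $\tau<1$ and $\xi$ supported inside $(-k_0,k_0)$. Choose $\theta<1$ larger than the maximum of $\tau c$ on this support. Let $\Theta$ be a Lipschitz function with values in $[0,1]$, equal to 1 on $[0,\theta]$ and to 0 on $[1,\infty)$. Then $f=\Theta(n/N)\psi$ lies in the required span, and $\|f\|\to1$.

The commutator $[x,\Theta]$ is tridiagonal and bounded uniformly in $N$, because $\alpha_n=O(N)$ for $n\le N$. It acts only on components with $n>\theta N-1$, whose norm in $\psi$ tends to zero. Hence $\limsup\|(x-\varepsilon)f\|\le\|\xi'\|$. The norm $\|\xi'\|$ can be made arbitrarily close to $\pi/2k_0$. Therefore $\liminf\sqrt{Z_N}/N\ge2k_0\tau$, and the best $\tau$ gives $2\ell/\pi$.

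For the upper bound, take optimal pairs $(\varepsilon,f)$. By the lower bound, $\sigma/\varepsilon=O(1/N)$. Equation (15) gives $\|(cf)'\|\le\pi(N+1)$, and

$$(cf)'=c\,e^{-i\varepsilon k}\left[\chi'+(\pi u-i\varepsilon)\chi\right].$$

Consequently, for every $k_1\ge0$,

$$\varepsilon\,\|\chi\|_{|k|\ge k_1}\le\sigma+\frac{\pi(N+1)}{\cosh\pi k_1}.\tag{20}$$

Setting $k_1=0$ shows that $\varepsilon\le\pi N[1+o(1)]$, so $\sigma$ is bounded. Pass to any subsequence on which $\varepsilon/\pi N\to\tau\in[0,1]$.

Suppose that $\tau=0$, and choose $\cosh\pi k_1=4\pi(N+1)/\varepsilon$. By (20), the interval $|k|<k_1$ eventually carries at least $3/4$ of $\|\chi\|^2$. Since $|\chi|^2\le\|\chi\|\,\|\chi'\|=\sigma$, we get $2k_1\sigma\ge3/4$. Then $\varepsilon/N\sigma\le8k_1\varepsilon/3N\to0$, which contradicts the lower bound.

Thus $\tau>0$. The derivatives $\chi'$ are bounded in $L^2$, and (20) controls the tails. A further subsequence therefore converges in $L^2$ to a normalized $\chi_\infty$, with $\|\chi_\infty'\|\le\liminf\sigma$.

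If $\xi$ is supported in $|k|>k_0$, then (19) shows that $\psi$ has vanishing weight on $n\le N$. Hence $(\xi,\chi)=(\psi,f)\to0$, and $\chi_\infty$ vanishes outside $[-k_0,k_0]$. Wirtinger's inequality gives $\liminf\sigma\ge\pi/2k_0$. So $\limsup\varepsilon/N\sigma\le2k_0\tau\le2\ell/\pi$, which proves (8).

For narrow resonances, put $L=(2N-1)\ln(1/\gamma)$. First take $P=1$ and $a=L-2\ln L$. The interval $|x-a|\le1$ has $w_a$-weight at least $\mathrm{const}\,\gamma^{1-2N}e^{-a}=\mathrm{const}\,L^2$. Outside it $w_a\le w$. Hence $s_N\ge a-O(1)$.

For the converse, result 1 lets us take $t=P^2/[(x-a)^2+\gamma^2]^N$, with $\gamma\le1$. Put $I=\int_{-1}^1t\,dx$, so that $\int_{-1}^1P^2dx\le2^N(1+|a|)^{2N}I$. We use the equivalence of norms on polynomials of degree at most $N$, together with $1+|a|\le(1+|x|)(1+|x-a|)$. These give

$$t(x)\le\mathrm{const}\;I\,(1+|x|)^{4N}\,\frac{(1+|x-a|)^{2N}}{[(x-a)^2+\gamma^2]^N},$$

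with a constant that depends only on $N$. The last factor integrates to $O(\gamma^{1-2N})$ over any unit interval.

Now set $B=L+4N\ln L$. The positive part of $\int(x-B)tw\,dx$ is $O(I\gamma^{1-2N}B^{4N}e^{-B})=O(I)$. The interval $[-1,1]$ contributes at most $-(B-1)w(1)I$. For small $\gamma$ the integral is negative, so $s_N\le B$. This proves (9).

It remains to compare with a supernode, $t\propto(x-x_0)^{2N}$, at any position $x_0$. Integration by parts gives $\langle(x-x_0)\tanh(x/2)\rangle=2N+1$. Comparing $x$ with $-x$ gives $x_0\langle\tanh(x/2)\rangle\le0$. Since $|x|<x\tanh(x/2)+1$, we find $|s|<2N+2$, against $x_N\simeq\pi N$. Already at $N=6$ the optimum is $1.14$ mV/K, against the $0.957$ mV/K reported in Ref. [8].

The gap in $Z$ is larger. Let $V$ be the variance of $x$ for the supernode. The Cramér–Rao inequality reads

$$1/V\le2N\langle(x-x_0)^{-2}\rangle+2\langle w\rangle.$$

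The first term is at most $1/(2N-1)$, as follows from $w''\le w$ after two integrations by parts. Chebyshev's inequality gives $\langle w\rangle\le e^{-|s|/2}+V/s^2$. Hence $Z=s^2/V\le O(N)+2V$. Together with $Z\le(2N+2)^2/V$, this gives $Z=O(N)$, against the optimal $0.178N^2$.

We recall that later work by Bergfield and coworkers noted a benefit from splitting a supernode in specific molecules, and we claim no credit for that idea. What is established here is the optimal placement of all zeros and poles, and the resulting limits.

To summarize, the number of levels and their minimal width determine the largest thermopower, AB amplitude and efficiency of a coherent two-terminal device at every temperature. In the optimal device all the poles merge, and the zeros lie at Gauss quadrature nodes. At low temperature, a dot in a ring with $N-1$ side-coupled dots reaches the full amplitude.

These results have a definite scope. At finite $T/\Gamma$, the full amplitude is attained within the general class (1), and we have not shown that one loop suffices. The large-$N$ laws refer to the limit $T/\Gamma\to0$ taken first. The ring (16)–(18) has a conductance of order $(T/\Gamma)^{2N}$, so parasitic transmission and phonon heat flow will make the optimum hard to approach at large $N$. Phonon heat flow only lowers $Z$ and leaves the upper bounds valid. Interactions, dephasing, and arms long enough to have energy-dependent phases, as in Ref. [4], lie outside the model.
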